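\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title{The Critical Growth Exponent for Fractional Reaction-Diffusion Systems with Mass Dissipation in $\R^N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We determine how fast the nonlinearities of a quasi-positive, mass dissipating system with diffusion $d_i(-\Delta)^\alpha$, $0<\alpha<1$, may grow without allowing blow-up. There is an exponent $\rho_*>2$, depending only on $N$, $\alpha$ and $\max d_i/\min d_i$, such that all systems with growth of order $\rho$ are globally solvable for all bounded data if and only if $\rho\le\rho_*$. For $\rho<\rho_*$, an intermediate sum condition of order $\rho$ suffices, with no other growth assumption. In particular, quadratic intermediate sums are admissible in every dimension. Solutions decay uniformly if the bounded data lie in $L^{q_*}$, $q_*=N(\rho_*-1)/(2\alpha)$, and they can be unbounded for data in $L^q\cap L^\infty$ whenever $q>q_*$. These results improve both main theorems of Nguyen and Tang and answer their question on bounded data in the negative.
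\end{abstract}

\noindent{\scriptsize Key words: Reaction-diffusion systems; Fractional diffusion; Critical exponent; Intermediate sum conditions; Blow-up\\
MSC. 35A01, 35B33, 35B44, 35K57, 35R11}

\tableofcontents

\section{Introduction}

Non-negativity and a bound on the total mass are built into many reaction-diffusion models. When the species diffuse at different rates, these two properties do not bound the solution, and one has to restrict the growth of the reactions. In this paper we find the optimal restriction for fractional diffusion in the whole space, for every dimension and every choice of diffusion coefficients.

\subsection{Problem setting and state of the art}

Let $N\ge1$, $0<\alpha<1$ and $d_1,\dots,d_m>0$. We consider
\begin{equation}\label{sys}
\begin{cases}
\pa_tu_i+d_i(-\Delta)^\alpha u_i=f_i(x,t,u),&x\in\R^N,\ t>0,\ i=1,\dots,m,\\
u(x,0)=u_0(x),&x\in\R^N,
\end{cases}
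\end{equation}
under the standing assumptions of Nguyen and Tang \cite{NT}:
\begin{itemize}[leftmargin=4.5em]
\item[(F)] each $f_i$ is H\"older continuous in $x$, continuous in $t$, and locally Lipschitz in $u$ uniformly in $(x,t)$;
\item[(P)] $f_i(x,t,u)\ge0$ whenever $u\in\R^m_+$ and $u_i=0$;
\item[(M)] $\sum_if_i(x,t,u)\le0$ for $u\in\R^m_+$.
\end{itemize}
Growth is measured by one of the following conditions, required for all $x$, $t\ge0$, $u\in\R_+^m$ and $i=1,\dots,m$:
\begin{itemize}[leftmargin=4.5em]
\item[(G$_\rho$)] $|f_i(x,t,u)|\le C(1+|u|^\rho)$;
\item[(ISC$_\rho$)] $f_i(x,t,u)+\sum_{j<i}a_{ij}f_j(x,t,u)\le C(1+|u|^\rho)$, with constants $a_{ij}\ge0$.
\end{itemize}
The second is the intermediate sum condition. It is implied by the first, and for $i=m$ it follows from (M). We put
\[
d_-=\min_id_i,\qquad d_+=\max_id_i,\qquad \kappa=d_+/d_-.
\]
If $\kappa=1$, then $\sum_iu_i$ is a subsolution of a fractional heat equation and no growth condition is needed. We therefore assume $\kappa>1$.

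For the classical Laplacian, quadratic growth gives global solutions in all dimensions \cite{Kan,CGV,Sou,FMT}. Quadratic intermediate sums were treated for $N\le2$ in \cite{MT} and for $N\le4$ in \cite{BDD}. Pierre and Schmitt \cite{PS97,PS23} constructed blow-up examples, which reach every superquadratic order when the dimension is taken large enough. We refer to \cite{Pie} for a survey.

For fractional diffusion, two-species balance laws were studied in \cite{AK}, and linear intermediate sums in bounded domains in \cite{DLB}. The closest work is \cite{NT}. For data in $L^1\cap L^\infty$, it proves global existence and boundedness in two situations:
\begin{itemize}
\item under (G$_2$), or (G$_{2+\eps}$) for some small $\eps>0$ \cite[Theorem 1.2 and Remark 1.3]{NT};
\item under a polynomial upper bound on every $f_i$ together with an intermediate sum condition of order $\rho\le\min\{2,\,1+\frac{2\alpha(2+\eps_*)}{N+2\alpha}\}$, for some $\eps_*>0$ \cite[Theorem 1.4]{NT}.
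\end{itemize}
It leaves open whether solutions stay bounded when the data are merely bounded. To our knowledge, the optimal exponent for given $N$ and $d_i$ has not been identified before, for either type of diffusion.

\subsection{Main results and key ideas}

Let $K_t$ be the kernel of $e^{-t(-\Delta)^\alpha}$.

\begin{definition}
A solution of \eqref{sys} on $[0,T_*)$ is a function $u\ge0$ which is bounded on $\R^N\times[0,T]$ for each $T<T_*$ and satisfies
\[
u_i(t)=K_{d_it}*u_{i,0}+\int_0^tK_{d_i(t-s)}*f_i(\cdot,s,u(s))\,ds.
\]
It is global if $T_*=\infty$.
\end{definition}

The exponent in our results is defined by a linear problem. Let $\beta_*$ be the least $\beta\ge0$ for which some nonzero $0\le\Psi\in L^1(\R^N)$ satisfies
\begin{equation}\label{super}
\beta\Psi-\frac1{2\alpha}\nabla\cdot(y\Psi)+d(-\Delta)^\alpha\Psi\ge0\quad\text{in }\mathcal D'(\R^N),\qquad\text{for }d=d_-\text{ and }d=d_+ .
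\end{equation}
We shall see that the minimum exists and is positive. Set
\[
\rho_*=1+\frac1{\beta_*},\qquad q_*=\frac{N}{2\alpha\beta_*},\qquad \rho_0=\max\Big\{2,\,1+\frac{2\alpha}N\Big\}.
\]

\begin{theorem}[Critical growth rate]\label{thm1}\hfill
\begin{enumerate}[label=(\roman*)]
\item Assume (F), (P), (M), and either (G$_\rho$) with $\rho\le\rho_*$ or (ISC$_\rho$) with $\rho<\rho_*$. Then \eqref{sys} has a unique global solution for every non-negative $u_0\in L^\infty(\R^N)^m$.
\item For every $\rho>\rho_*$ there are smooth $f_i$ satisfying (F), (P), (G$_\rho$) and $\sum_if_i=0$, and non-negative $u_0\in(L^1\cap L^\infty)^m$, for which the solution blows up in finite time. If $m\ge4$, the $f_i$ can be chosen independent of $(x,t)$.
\item The exponent $\rho_*$ depends only on $N,\alpha,\kappa$ and is non-increasing in $\kappa$. Moreover,
\[
\rho_0<\rho_*<\infty,\qquad \rho_*\ge1+\frac{2\alpha}N\,\frac{\kappa}{\kappa-1},\qquad\lim_{\kappa\to\infty}\rho_*=\rho_0 .
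\]
\end{enumerate}
\end{theorem}

\begin{remark}\hfill
\begin{itemize}
\item Either growth condition gives global existence for \emph{all} diffusion coefficients exactly when $\rho\le\rho_0$. So the quadratic exponent of \cite{NT} is the best universal one in each fixed dimension $N\ge2\alpha$. For $N=1$ and $\alpha>1/2$ the best one is $1+2\alpha$.
\item Part (i) covers (ISC$_2$) for all $N$ and $\alpha$, with no bound on the individual $f_i$. Its proof on $[0,T]$ uses the growth condition only for $t\le T$, so the constant there may depend on $T$, as in \cite{NT}.
\item We do not decide the borderline case $\rho=\rho_*$ when only (ISC$_\rho$) is assumed, and we have no closed formula for $\rho_*$. The proofs use $\alpha<1$.
\end{itemize}
\end{remark}

We outline the proof. A solution of \eqref{super} yields a self-similar function which is a supersolution for all the diffusion coefficients at once. Testing the system with it shows that averages of $u$ at time scale $\tau$ are $O(\tau^{-\beta_*})$. This suffices for $\rho<\rho_*$, because the kernels $K_{d_it}$ are pointwise comparable. If $\beta<\beta_*$, the Hahn--Banach theorem turns the failure of \eqref{super} into a solution that concentrates like $(T-t)^{-\beta}$, which gives (ii). At $\rho=\rho_*$, blow-up would produce a limit solution that concentrates at the optimal rate. In that limit the slow and fast species occupy disjoint regions, and the growth condition does not allow this.

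Several ingredients have precedents. Comparing heat kernels to avoid growth conditions goes back to Martin and Pierre \cite{MP}; see \cite{DA} for recent developments and \cite{AK} for the fractional case. Morrey bounds were derived from mass dissipation in one dimension in \cite{YKSTZ}. The number $\beta_*$ is a non-local relative of the anomalous exponents of \cite{KPV,AT}, defined through supersolutions in the manner of \cite{BNV}. Building a reaction around a prescribed singular solution is the method of \cite{PS97}. The critical case uses dimension reduction in the spirit of \cite{Fed}, the doubling argument of \cite{PQS}, and a local version of the $L^2$ duality estimate \cite{Pie}.

The same exponent governs the behaviour for large times.

\begin{theorem}[Critical integrability of the data]\label{thm2}\hfill
\begin{enumerate}[label=(\roman*)]
\item Under the assumptions of Theorem \ref{thm1}(i), if also $u_0\in L^{q_*}(\R^N)^m$, then $\|u(t)\|_\infty\to0$ as $t\to\infty$.
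\item For every $q\in(q_*,\infty]$ there are $f_i$, globally Lipschitz in $u$ and satisfying (F), (P), (G$_1$) and $\sum_if_i=0$, and non-negative $u_0\in(L^q\cap L^\infty)^m$, such that the global solution has $\limsup_{t\to\infty}\|u(t)\|_\infty=\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}
Since $q_*>1$, part (i) applies to the data of \cite{NT} and improves boundedness to decay. Part (ii) with $q=\infty$ answers the question in \cite[Remark 1.3]{NT} negatively, whenever the $d_i$ are not all equal. The reactions in (ii) depend on $(x,t)$, as permitted there.
\end{remark}

\textbf{The paper is organized as follows.} Section \ref{s2} collects linear estimates. Section \ref{s3} studies $\beta_*$ and proves Theorem \ref{thm1}(iii). Section \ref{s4} treats $\rho<\rho_*$ and the decay, and Section \ref{s5} treats $\rho=\rho_*$. The counterexamples are in Section \ref{s6}. An interior estimate is proved in the Appendix.

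\medskip
\textbf{Notation.} We write $\sigma=2\alpha$, $A=(-\Delta)^\alpha$, $\langle x\rangle=(1+|x|^2)^{1/2}$, $\omega=\langle x\rangle^{-N-\sigma}$, and
\[
Z=\sum_iu_i,\qquad W=\sum_id_iu_i .
\]
For a function or measure $\phi$, $\phi_{[t]}=t^{-N/\sigma}\phi(t^{-1/\sigma}\cdot)$ is its mass preserving dilation. For $P=(x_P,t_P)$ we put $Q_r(P)=\{|x-x_P|^\sigma<r,\ t_P-r<t\le t_P\}$. Standard mollifiers in $x$ are denoted by $\varrho_\eps$. Positive constants $c,C$ may change from line to line.

\section{Preliminaries}\label{s2}

Recall that $A\phi(x)=C_{N,\alpha}\,\mathrm{P.V.}\int(\phi(x)-\phi(y))|x-y|^{-N-\sigma}dy$. The kernel $K_t=(K_1)_{[t]}$ is smooth and strictly radially decreasing, and
\begin{equation}\label{kernel}
K_t(x)\asymp t(t^{1/\sigma}+|x|)^{-N-\sigma},\qquad|\nabla^jK_t(x)|\le C_jt(t^{1/\sigma}+|x|)^{-N-\sigma-j}.
\end{equation}
The first estimate is from \cite{BG}. The second follows from it, since $\nabla K_t$ is $-2\pi x$ times the corresponding kernel in dimension $N+2$ \cite{BJ}. By \eqref{kernel} and scaling,
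\begin{equation}\label{comp}
K_{dt}\asymp K_t\quad\text{for }d\in[d_-,d_+],\qquad tAK_t=-t\pa_tK_t=\sigma^{-1}\nabla\cdot(xK_t).
\end{equation}
The kernel of $(1+A)^{-1}$ is $G=\int_0^\infty e^{-s}K_s\,ds$. It lies in $L^p$ when $\frac N\sigma(1-\frac1p)<1$. Splitting the integral for $A\phi(x)$ at $|x-y|=\langle x\rangle/2$ gives
\begin{equation}\label{Aphi}
|A\phi|\le C\omega\,\big(\|\phi\|_1+\|\langle x\rangle^N\phi\|_\infty+\|\langle x\rangle^{N+2}\nabla^2\phi\|_\infty\big).
\end{equation}

Assumptions (P) and (M) force $f(x,t,0)=0$. The usual contraction argument in $L^\infty$ therefore gives a unique maximal solution on an interval $[0,T_*)$; compare \cite[Proposition 2.1]{NT}. Non-negativity is preserved because $f_i+Lu_i\ge0$ on a bounded subset of $\R_+^m$ for large $L$. The solution is continuous for $t>0$, and it is unbounded if $T_*<\infty$. For integrable data it is the mild solution of \cite{NT}.

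\begin{lemma}[Interior estimate]\label{interior}
Let $d\in[d_-,d_+]$ and $0<\gamma<\min\{1,\sigma\}$. Let $w\ge0$ be a bounded mild solution of $\pa_tw+dAw=g$ on $\R^N\times[t_P-r,t_P]$ with $g$ bounded, and put
\[
\Lambda=r\|g\|_{L^\infty(Q_r(P))}+\sup_{t_P-r\le t\le t_P}(K_r*w(t))(x_P).
\]
Then on $Q_{r/4}(P)$ we have $w\le C\Lambda$ and $|w(x,t)-w(x',t)|\le C\Lambda r^{-\gamma/\sigma}|x-x'|^\gamma$. Moreover, $w$ has there a modulus of continuity in $t$ controlled by $\Lambda$ and $r$.
\end{lemma}

We also use two published facts.
\begin{itemize}
\item \emph{Antilocality} \cite[Theorem 1.2]{GSU}. If $h\in H^{-s}(\R^N)$ for some $s$, and both $h$ and $Ah$ vanish on a non-empty open set, then $h=0$.
\item \emph{Getoor's formula} \cite{Get}. The function $A(r^2-|x|^2)_+^\alpha$ is a positive constant in $B_r$.
\end{itemize}

\section{The critical exponent}\label{s3}

\subsection{An alternative for self-similar profiles}

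For $\beta\ge0$ define the adjoint operators
\[
L_dU=\beta U+\sigma^{-1}y\cdot\nabla U+dAU,\qquad L_d^*\Psi=\beta\Psi-\sigma^{-1}\nabla\cdot(y\Psi)+dA\Psi .
\]
In the next two lemmas we allow $0\le d_-<d_+$.

\begin{lemma}\label{alt}
For each $\beta\ge0$, exactly one of the following holds.
\begin{enumerate}[label=(\alph*)]
\item There is a nonzero radial $0\le\Psi\in L^1(\R^N)$ with $L^*_{d_\pm}\Psi\ge0$.
\item There are radial $0\le U_\pm\in C_c^\infty(\R^N)$ with $L_{d_+}U_++L_{d_-}U_-\le-\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Radial symmetry can always be achieved by averaging over $O(N)$. Pairing $\Psi$ with the inequality in (b) shows that (a) and (b) exclude each other. Assume that (b) fails.

\medskip\noindent\textbf{Step 1:} \emph{Separation.} Let $X$ be the space of $h$ such that $h/\omega$ is continuous on $\R^N\cup\{\infty\}$, with norm $\|h/\omega\|_\infty$. For $U\in C_c^\infty$ we have $L_dU\in X$ and $(L_dU/\omega)(\infty)=-dC_{N,\alpha}\int U$. The convex cone
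\[
\{L_{d_+}U_++L_{d_-}U_-:\ 0\le U_\pm\in C_c^\infty\}
\]
does not meet the open convex cone $\{\sup h/\omega<0\}$. By the Hahn--Banach and Riesz theorems, there are a measure $\Psi_0\ge0$ with $\int\omega\,d\Psi_0<\infty$ and a number $c_\infty\ge0$, not both zero, such that
\[
\int L_dU\,d\Psi_0\ge c_\infty dC_{N,\alpha}\int U\qquad\text{for }0\le U\in C_c^\infty,\ d=d_\pm .
\]
Taking $d=d_+$ shows that $\Psi_0\neq0$. Also $L^*_{d_\pm}\Psi_0\ge0$, and we may take $\Psi_0$ radial.

\medskip\noindent\textbf{Step 2:} \emph{$\Psi_0$ is a function, locally bounded away from $0$.} Both $L^*_{d_\pm}\Psi_0$ are Radon measures. Since $d_-\ne d_+$, so are $A\Psi_0$ and $\nabla\cdot(y\Psi_0)$. If $\mathfrak m$ is the image of $\Psi_0$ under $y\mapsto|y|$, it follows that $(r\mathfrak m)'$ is a Radon measure on $(0,\infty)$. Hence $\mathfrak m$ has a locally bounded density there.

To exclude an atom at $0$, take $\zeta\in C_c^\infty$ with $A\zeta(0)\ne0$. By \eqref{Aphi} and dominated convergence,
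\[
0=\lim_{\eps\to0}\eps^\sigma\langle A\Psi_0,\zeta(\cdot/\eps)\rangle=\lim_{\eps\to0}\int(A\zeta)(y/\eps)\,d\Psi_0(y)=A\zeta(0)\,\Psi_0(\{0\}).
\]

\medskip\noindent\textbf{Step 3:} \emph{Truncation of the tail.} Let $d=d_\pm$ and $\Phi=\langle y\rangle^{-N-\alpha}$. As $|y|\to\infty$ we have $-\sigma^{-1}\nabla\cdot(y\Phi)\sim\Phi/2$, while $|A\Phi|\le C\omega=o(\Phi)$. So $L_d^*\Phi\ge\Phi/4$ for $|y|>R$, with some $R\ge2$. In the same region $L_d^*(\Psi_01_{B_1})\ge-C\omega$. For $\Lambda$ large, the function $\Psi_1=\Psi_01_{B_1}+\Lambda\Phi$ therefore satisfies $L_d^*\Psi_1\ge0$ in $\{|y|>R\}$. By Step 2 we can also ensure $\Psi_1\ge\Psi_0$ in $B_{2R}$.

The function $\Psi=\min\{\Psi_0,\Psi_1\}$ is radial, integrable and nonzero. In $B_{2R}$ we have
\[
L_d^*\Psi=L_d^*\Psi_0+dA(\Psi-\Psi_0)\ge0,
\]
because $\Psi-\Psi_0$ is non-positive and vanishes in that ball.

In $\{|y|>R\}$ the inequality $L_d^*\Psi\ge0$ is of Kato type. Put $\Psi_j^\eps=\varrho_\eps*\Psi_j$. The commutator
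\[
L_d^*\Psi_j^\eps-\varrho_\eps*L_d^*\Psi_j=-\sigma^{-1}\big(\nabla\cdot(z\varrho_\eps)\big)*\Psi_j
\]
tends to $0$ in $L^1_{\rm loc}$, since its kernel is a dilation of a fixed test function with integral zero. The function $H(a,b)=\frac12(a+b-\sqrt{(a-b)^2+\delta^2})$ is concave, has partial derivatives in $[0,1]$, and satisfies $|H-a\pa_aH-b\pa_bH|\le\delta$. Hence
\[
L_d^*H(\Psi_0^\eps,\Psi_1^\eps)\ge\pa_aH\,L_d^*\Psi_0^\eps+\pa_bH\,L_d^*\Psi_1^\eps-C\delta .
\]
Letting $\eps,\delta\to0$ proves (a).
\end{proof}

\begin{lemma}\label{profile}
Let $\Psi$ be as in (a), let $d\in[d_-,d_+]$, and put $\mu_d=L_d^*\Psi$ and $\psi(t)=t^\beta\Psi_{[t]}$.
\begin{enumerate}[label=(\roman*)]
\item $\mu_d$ is a non-negative measure of mass $\beta\int\Psi$, and $\pa_t\psi+dA\psi=\nu_d(t):=t^{\beta-1}(\mu_d)_{[t]}$ for $t>0$.
\item $\psi(t)\ge ct^\beta K_t$.
\item $\Psi=G*\mu$ for a finite signed measure $\mu$. If $\frac N\sigma(1-\frac1p)<1$, then $\Psi\in L^p$ and $\|\psi(t)\|_p=t^{\beta-\frac N\sigma(1-\frac1p)}\|\Psi\|_p$.
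\end{enumerate}
\end{lemma}

\begin{proof}
Since $L_d^*$ is affine in $d$, we have $\mu_d\ge0$. Its mass is found by testing with cut-offs $\zeta(\cdot/R)$ and letting $R\to\infty$. The equation for $\psi$ follows by scaling. Solving it in Fourier variables gives Duhamel's formula, so
\[
\Psi=\psi(1)\ge K_{d_+/2}*\psi(1/2)\ge cK_1
\]
by \eqref{kernel}. This proves (ii). Finally, $A\Psi=(\mu_{d_+}-\mu_{d_-})/(d_+-d_-)$ is a finite measure, and (iii) holds with $\mu=\Psi+A\Psi$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm1}(iii)}]
Property (a) persists when $\beta$ increases or $[d_-,d_+]$ shrinks. It also persists, after dilating $\Psi$, when $d_\pm$ are multiplied by a common factor. By \eqref{Aphi}, property (b) is stable under small changes of $\beta$ and $d_\pm$, after doubling $U_\pm$. Once we know that (a) holds for some $\beta$, it follows that
\begin{equation}\label{dich}
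\text{(a) holds for }\beta\ge\beta_*,\qquad\text{(b) holds for }0\le\beta<\beta_*,
\end{equation}
and that $\beta_*$ is a non-decreasing function of $\kappa$. If (a) held with $\beta=0$, Lemma \ref{profile} would give $\mu_{d_\pm}=0$, hence $A\Psi=0$ and $\Psi=0$. So $\beta_*>0$.

By \eqref{comp}, $L_d^*K_z=\beta K_z+(z-d)\pa_zK_z$. Since $K_z$ is radially decreasing, $z\pa_zK_z\ge-\frac N\sigma K_z$. Thus $\Psi=K_{d_+}$ satisfies (a) with $\beta=\frac N\sigma(1-\frac1\kappa)$. Next take $\Psi=\int_{d_-}^{d_+}K_z\,dz$. An integration by parts and \eqref{comp} give
\[
L_d^*\Psi=(\beta-1)\Psi+(d_+-d)K_{d_+}+(d-d_-)K_{d_-}\ge(\beta-1+c)\Psi .
\]
We have shown
\begin{equation}\label{bounds}
0<\beta_*<1,\qquad\beta_*\le\frac N\sigma\Big(1-\frac1\kappa\Big).
\end{equation}

Finally let $0\le\beta<\min\{1,N/\sigma\}$, and choose $p$ with $\beta<\frac N\sigma(1-\frac1p)<1$. Suppose that (a) holds for $d_-=0$ and $d_+=1$. Then $\pa_t\psi\ge0$, whereas $\|\psi(t)\|_p$ is strictly decreasing by Lemma \ref{profile}(iii). This is impossible. So (b) holds for $d_-=0$, and hence for small $d_->0$. Therefore $\beta_*\to\min\{1,N/\sigma\}$ as $\kappa\to\infty$.
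\end{proof}

\subsection{A monotonicity formula}

Until the end of Section \ref{s5} we take $\beta=\beta_*$ and fix $\Psi$ as in (a), together with $\psi,\mu_d,\nu_d,\mu$ from Lemma \ref{profile}. Define
\[
\Theta(P;\tau)=\big(\psi(\tau)*Z(t_P-\tau)\big)(x_P).
\]
Here only $t_P-\tau$, and not $t_P$, has to lie in the interval of existence.

\begin{lemma}\label{mono}
Let $u_i\ge0$ be bounded mild solutions of $\pa_tu_i+d_iAu_i=g_i$ on $[t_P-\tau_2,t_P-\tau_1]$, where $0<\tau_1<\tau_2$, the $g_i$ are bounded and $\sum_ig_i\le0$. Then
\begin{equation}\label{defect}
\Theta(P;\tau_2)-\Theta(P;\tau_1)\ge\sum_i\int_{\tau_1}^{\tau_2}\big(\nu_{d_i}(\tau)*u_i(t_P-\tau)\big)(x_P)\,d\tau\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
Let a superscript $\eps$ denote convolution with $\varrho_\eps$. Then $\psi^\eps$ is $C^1$ in time with values in $L^1$, and $u_i^\eps$ is Lipschitz in time with values in $L^\infty$. Therefore
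\[
\frac d{d\tau}\,\psi^\eps(\tau)*u_i^\eps(t_P-\tau)=\nu^\eps_{d_i}(\tau)*u_i^\eps(t_P-\tau)-\psi^\eps(\tau)*g_i^\eps(t_P-\tau).
\]
Sum over $i$, integrate in $\tau$ and let $\eps\to0$. The limit is justified because $u$ is bounded, and continuous after the initial time.
\end{proof}

For a solution of \eqref{sys}, put $E(t)=\|\psi(t)*Z(0)\|_\infty\le Ct^\beta\|u_0\|_\infty$. Lemmas \ref{mono} and \ref{profile}(ii) give
\begin{equation}\label{morrey}
c\,\tau^\beta\big(K_\tau*Z(s)\big)(x)\le\Theta((x,s+\tau);\tau)\le E(s+\tau),\qquad0\le s<T_*,\ \tau>0 .
\end{equation}

\section{Systems with intermediate sum conditions}\label{s4}

\subsection{A pointwise estimate}

\begin{lemma}\label{point}
Assume (F), (P), (M) and (ISC$_\rho$), and let $M(t)=\|Z(t)\|_\infty$. For $0<\tau\le t<T_*$,
\begin{equation}\label{key}
M(t)\le C_1\tau^{-\beta}E(t)+C_1\tau\Big(1+\sup_{[t-\tau,t]}M\Big)^\rho,
\end{equation}
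where $C_1$ does not depend on $t$ or $\tau$.
\end{lemma}

\begin{proof}
Put $I[g]=\int_{t-\tau}^tK_{t-s}*g(s)\,ds$, and let $f_i^\pm\ge0$ be the positive and negative parts of $f_i(\cdot,\cdot,u)$. In Duhamel's formula on $[t-\tau,t]$, move the contribution of $f_i^-$ to the left. By \eqref{comp},
\[
u_i(t)+I[f_i^-]\le C\big(K_\tau*u_i(t-\tau)+I[f_i^+]\big).
\]
Condition (ISC$_\rho$) gives $f_i^+\le C(1+Z)^\rho+\sum_{j<i}a_{ij}f_j^-$. Since $u_j\ge0$, induction on $i$ yields
\[
u_i(t)+I[f_i^-]\le C\big(K_\tau*Z(t-\tau)+I[(1+Z)^\rho]\big),\qquad i=1,\dots,m.
\]
Now apply \eqref{morrey}.
\end{proof}

\subsection{Global existence and decay}

\begin{proof}[\textbf{Proof of Theorem \ref{thm1}(i) for $\rho<\rho_*$}]
We may assume $\rho>1$. Suppose that $T_*<\infty$. Then $\overline M=1+\sup_{[0,T]}M$ tends to infinity as $T\uparrow T_*$. Take $\tau=\overline M^{1-\rho}/(2C_1)$, which is less than $T_*/2$ for $T$ near $T_*$. Applying \eqref{key} for $t\in[T_*/2,T]$ gives
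\[
\overline M\le1+\sup_{[0,T_*/2]}M+C\,\overline M^{\beta(\rho-1)}+\tfrac12\overline M .
\]
Since $\beta(\rho-1)<1$, this bounds $\overline M$, a contradiction.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm2}(i)}]
The solution is global, by the preceding proof or by Section \ref{s5}. In both cases \eqref{key} holds with $\rho=\rho_*$.

By \eqref{bounds} and Lemma \ref{profile}(iii), the norm $\|\psi(t)\|_{q_*'}$ is finite and constant in $t$. Also $\|\psi(t)\|_{r'}\to0$ as $t\to\infty$ if $r$ is slightly smaller than $q_*$. Approximating $Z(0)$ in $L^{q_*}$ by functions in $L^r\cap L^{q_*}$ shows that $E(t)\to0$.

We claim that $X=\sup_{T<t\le T+1}(t-T)^\beta M(t)$ is less than $1$ for large $T$. Otherwise choose $t$ with $(t-T)^\beta M(t)\ge X/2\ge1/2$. Let $\tau=\delta M(t)^{-1/\beta}$ with $\delta\le2^{-1-1/\beta}$. Then $M(t)\ge1/2$, $\tau\le(t-T)/2$, and $M\le4M(t)$ on $[t-\tau,t]$. Dividing \eqref{key} by $M(t)$ gives
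\[
1\le C\delta^{-\beta}E(t)+C\delta .
\]
This fails if we first take $\delta$ small and then $T$ large.

Thus $M(t)\le1$ for large $t$. Now \eqref{key} gives $\limsup_{t\to\infty}M(t)\le C\tau$ for every $\tau>0$.
\end{proof}

\section{Systems with critical growth rates}\label{s5}

In this section we assume (G$_\rho$) with $\rho=\rho_*=1+1/\beta$, and we suppose for contradiction that $T_*<\infty$. As in \cite{NT}, we add a species with diffusion coefficient $d_1$, zero data and source $-\sum_if_i\ge0$. Including it in $u$, $Z$ and $W$, we have
\begin{equation}\label{cons}
\pa_tu_i+d_iAu_i=g_i,\qquad\sum_ig_i=0,\qquad|g_i|\le C(1+Z^\rho),
\end{equation}
and \eqref{morrey} remains valid.

\subsection{Compactness of rescaled solutions}

For $\lambda>0$ put $u^{P,\lambda}(x,t)=\lambda^\beta u(x_P+\lambda^{1/\sigma}x,\,t_P+\lambda t)$. The function $\Theta$ of $u^{P,\lambda}$ at $((x,t);\tau)$ equals that of $u$ at $((x_P+\lambda^{1/\sigma}x,t_P+\lambda t);\lambda\tau)$. A \emph{blow-up sequence} is a sequence
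\[
u^k=u^{P_k,\lambda_k}\quad\text{with}\quad t_{P_k}<T_*,\quad1\ge\lambda_k\to0,\quad t_{P_k}/\lambda_k\to\infty,
\]
considered for $t\le0$. Since $\beta\rho=\beta+1$, each $u^k$ satisfies \eqref{cons} with the same constant. By \eqref{morrey},
\begin{equation}\label{morreyk}
\|K_\tau*Z^k(t)\|_\infty\le C\max\{\tau^{-\beta},\lambda_k^\beta\},\qquad\Theta^k(\cdot\,;\tau)\le C\quad\text{if }\lambda_k\tau\le1 .
\end{equation}
In particular, the mass of $Z^k(t)$ on unit balls is uniformly bounded. Since $\beta<1$, we also get $G*Z^k(t)\le C$. All bounds below are independent of the sequence.

\begin{lemma}\label{compact}
The functions $u^k$ are bounded in $L^2$ on bounded subsets of $\{t<0\}$. There is a bounded modulus of continuity $\varpi$ such that, for $\lambda_k\tau\le1$ and wherever both terms are defined,
\begin{equation}\label{equi}
|\Theta^k(P;\tau)-\Theta^k(P';\tau)|\le\varpi\big(\tau^{-1/\sigma}|x_P-x_{P'}|+\tau^{-1}|t_P-t_{P'}|\big).
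\end{equation}
\end{lemma}

\begin{proof}
We drop the index $k$. For \eqref{equi} it suffices, by scaling, to take $\tau=1$. We have $\Psi*Z=\int_0^\infty e^{-s}\mu*K_s*Z\,ds$. By \eqref{morreyk}, the values $s\notin[\delta,1/\delta]$ contribute at most $C\delta^{1-\beta}$. For the other values, $K_s*Z$ is Lipschitz in $(x,t)$ with a constant depending on $\delta$. Indeed, $\pa_tK_s*Z=-AK_s*W$ and $|AK_s|+|\nabla K_s|\le C_\delta K_s$. This proves \eqref{equi}.

For the $L^2$ bound we may mollify $Z$ and $W$ in $x$. On an interval $[t_0,t_0+1]$ put $V(t)=\int_{t_0}^tW$. Then $AV=Z(t_0)-Z\le Z(t_0)$, so $0\le V=G*(V+AV)\le C$. Let
\[
\Gamma(a,b)=aAb+bAa-A(ab)=C_{N,\alpha}\int\frac{(a(x)-a(y))(b(x)-b(y))}{|x-y|^{N+\sigma}}\,dy .
\]
For $0\le\zeta\in C_c^\infty$ we have
\[
\int\zeta\,\Gamma(V,V)\le\int\big(2\zeta VZ(t_0)-V^2A\zeta\big)\le C .
\]
Let $\eta\in C_c^\infty$. By the Cauchy--Schwarz inequality for $\Gamma$, the function $h=VA\eta-\Gamma(\eta,V)$ is bounded in $L^2(\supp\eta)$, uniformly in $t$. Moreover,
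\[
\eta Z+A(\eta V)=\eta Z(t_0)+h .
\]
Multiply by $\eta W=\pa_t(\eta V)$ and integrate in space and time. The second term on the left contributes $\frac12\|A^{1/2}(\eta V(t_0+1))\|_2^2\ge0$. Hence
\[
\iint\eta^2ZW\le C+C\|\eta W\|_{L^2_{x,t}} .
\]
Since $d_-Z\le W\le d_+Z$, the bound follows.
\end{proof}

Let $\mathcal T$ be the set of weak $L^2_{\rm loc}(\{t<0\})$ limits $v$ of blow-up sequences. We write $Z_v$, $W_v$, $\Theta_v$ for the associated quantities. The uniform bound on unit balls controls the tails of all the convolutions involved. Therefore
\begin{equation}\label{limit}
\pa_tZ_v+AW_v=0,\qquad K_\tau*Z_v\le C\tau^{-\beta}\quad\text{for all }\tau>0,
\end{equation}
and $\Theta^k(\cdot\,;\tau)\to\Theta_v(\cdot\,;\tau)$ in distributions. By \eqref{equi}, this convergence is locally uniform on $\{t<\tau\}$, where $\Theta_v(\cdot\,;\tau)$ denotes the continuous representative. Thus $\Theta_v$ is bounded, satisfies \eqref{equi}, and is non-decreasing in $\tau$.

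The set $\mathcal T$ is invariant under $v\mapsto v^{P,\lambda}$ for $t_P\le0$. It is weakly sequentially compact, by a diagonal argument. For the same reasons as above, the functions $\Theta_v$ converge along weakly convergent sequences in $\mathcal T$. Put
\[
\theta_v(P)=\lim_{\tau\downarrow0}\Theta_v(P;\tau),\qquad t_P\le0 .
\]

\begin{lemma}\label{epsreg}
There is $\eps_0>0$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item Some $v\in\mathcal T$ has $\theta_v(0)\ge\eps_0$.
\item Let $v\in\mathcal T$ be the limit of $u^k$. The set $\Sigma_v=\{P:t_P<0,\ \theta_v(P)\ge\eps_0\}$ is closed in $\{t<0\}$ and has measure zero. In $\{t<0\}\setminus\Sigma_v$, we have $u^k\to v$ locally uniformly, and $v$ is locally $C^\gamma$ in $x$ for every $\gamma<\min\{1,\sigma\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider $u$ or one of the $u^k$, and a point $P$ such that
\begin{equation}\label{peak}
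M=Z(P)\ge1,\qquad Z\le2M\ \text{ on }Q_r(P),\qquad r=\delta M^{-1/\beta}.
\end{equation}
Lemmas \ref{interior} and \ref{profile}(ii) give
\[
M\le C\delta M+C\delta^{-\beta}M\sup_{t_P\le t'\le t_P+r}\Theta((x_P,t');r).
\]
Fix $\delta$ small. By monotonicity, there is $t'\in[t_P,t_P+r]$ with
\begin{equation}\label{conc}
\Theta((x_P,t');\tau)\ge\eps_0\qquad\text{for all admissible }\tau\ge r,
\end{equation}
where $\eps_0>0$ is a fixed constant.

(i) Choose $P_k$ with $M_k=Z(P_k)\ge\frac12\sup_{t\le t_{P_k}}Z$ and $M_k\to\infty$. Then \eqref{peak} holds with radii $r_k\to0$. Take $\lambda_k=\sqrt{r_k}$ and pass to the limit in \eqref{conc}.

(ii) The function $\theta_v$ is a decreasing limit of continuous functions, so $\Sigma_v$ is closed. The integral of $\Theta_v(\cdot\,;\tau)$ over a compact subset of $\{t<0\}$ is $O(\|\psi(\tau)\|_1)=O(\tau^\beta)$, so $\Sigma_v$ is null.

Let $t_P<0$, and suppose that $Z^k(P'_k)\to\infty$ for some $P'_k\to P$, along a subsequence. As long as \eqref{peak} fails at $P'_k$, replace $P'_k$ by a point of the cylinder where $Z^k$ is more than twice as large. This process stops because $Z^k$ is bounded. The radii decrease geometrically, so the final points still tend to $P$. Then \eqref{conc} gives $P\in\Sigma_v$.

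Hence every point outside $\Sigma_v$ has a neighbourhood on which the $u^k$ are uniformly bounded. Lemma \ref{interior}, \eqref{morreyk} and the Arzel\`a--Ascoli theorem finish the proof.
\end{proof}

\subsection{Global existence}

\begin{proof}[\textbf{Proof of Theorem \ref{thm1}(i) for $\rho=\rho_*$}]\hfill

\medskip\noindent\textbf{Step 1:} \emph{A minimal limit.} Let $\theta_0$ be the infimum of those values $\theta_v(P)$, with $v\in\mathcal T$ and $t_P\le0$, which are at least $\eps_0$. Such values exist by Lemma \ref{epsreg}(i). Take a minimizing sequence $(v_n,P_n)$, and choose $\lambda_n$ with $\Theta_{v_n}(P_n;n\lambda_n)\le\theta_{v_n}(P_n)+1/n$. A limit point $v\in\mathcal T$ of $v_n^{P_n,\lambda_n}$ satisfies $\Theta_v(0;\tau)=\theta_0$ for all $\tau$.

Fix this $v$, a blow-up sequence $u^k$ converging to it, and $\Sigma=\Sigma_v$. By \eqref{equi}, $\Theta_v(P;\tau)\to\theta_0$ as $\tau\to\infty$ for every $P$. Monotonicity and the minimality of $\theta_0$ now give
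\begin{equation}\label{const}
\Theta_v(P;\tau)=\theta_0>0\qquad\text{for all }\tau>0\text{ and }P\in\Sigma\cup\{0\}.
\end{equation}

\medskip\noindent\textbf{Step 2:} \emph{Segregation.} The open radial sets $O_\pm=\R^N\setminus\supp\mu_{d_\pm}$ are disjoint. Indeed, on their intersection both $A\Psi$ and $h=\beta\Psi-\sigma^{-1}\nabla\cdot(y\Psi)$ vanish. Since $A(y\cdot\nabla\Psi)=y\cdot\nabla A\Psi+\sigma A\Psi$, so does $Ah$. But $h$ is a finite measure with total mass $\beta\int\Psi>0$, so antilocality forces the intersection to be empty. Consequently $\supp\mu_d=\R^N$ for $d_-<d<d_+$.

Let $P\in\Sigma\cup\{0\}$. By \eqref{const}, the left-hand side of \eqref{defect} for $u^k$ tends to zero. Since $u^k\to v$ locally uniformly off $\Sigma$, we obtain
\[
v_i(x,t)=0\qquad\text{if }(x,t)\notin\Sigma,\quad t<t_P,\quad\frac{x-x_P}{(t_P-t)^{1/\sigma}}\in\supp\mu_{d_i}.
\]
Taking $P=0$ shows that the species with $d_-<d_i<d_+$ vanish a.e. Put
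\[
w_\pm=\sum_{d_i=d_\pm}v_i,\qquad\Omega_\pm(P)=\{(x,t):t<t_P,\ x-x_P\in(t_P-t)^{1/\sigma}O_\pm\}.
\]
Then $Z_v=w_++w_-$ and $(\pa_t+d_+A)w_++(\pa_t+d_-A)w_-=0$. Moreover,
\begin{equation}\label{seg}
w_\pm=0\quad\text{on }\{t<t_P\}\setminus(\Omega_\pm(P)\cup\Sigma),\qquad P\in\Sigma\cup\{0\}.
\end{equation}

\medskip\noindent\textbf{Step 3:} \emph{Non-degeneracy.} The function $Z_v$ cannot vanish a.e. on an open cylinder $B\times I$. Otherwise $AW_v=0$ there by \eqref{limit}. As $W_v\ge0$ vanishes on $B\times I$, the integral formula for $A$ gives $W_v=0$ on $\R^N\times I$. This contradicts \eqref{const} for $P=0$ and $-\tau\in I$.

Neither $w_+$ nor $w_-$ vanishes a.e. Otherwise $\pa_tZ_v+dAZ_v=0$ with a constant $d$, and \eqref{limit} gives
\[
K_1*Z_v(t)=K_{1+ds}*Z_v(t-s)\le Cs^{-\beta}\to0\qquad\text{as }s\to\infty .
\]
So both $O_\pm$ are non-empty. Rename them $O,O'$ in such a way that $O$ contains a sphere $\{|y|=a\}$ and $O'$ contains a sphere $\{|y|=b\}$, with $0<a<b$. Rename $w_\pm$, $d_\pm$, $\Omega_\pm$ accordingly as $w,w'$, $d,d'$, $\Omega,\Omega'$.

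\medskip\noindent\textbf{Step 4:} \emph{$\Sigma$ is empty.} Suppose that $P\in\Sigma$. The function $b(t_P-t)^{1/\sigma}-a|t|^{1/\sigma}-|x_P|$ is negative at $t=t_P$ and positive for very negative $t$. At one of its zeros, the spheres
\[
|x|=a|t|^{1/\sigma}\qquad\text{and}\qquad|x-x_P|=b(t_P-t)^{1/\sigma}
\]
have a common point. Hence the open set $\Omega(0)\cap\Omega'(P)$ is not empty. It misses both $\Omega'(0)$ and $\Omega(P)$, so $w=w'=0$ a.e. on it by \eqref{seg}. This contradicts Step 3.

It follows that $w$ and $w'$ are continuous on $\{t<0\}$, and locally $C^\gamma$ in $x$ for some $\gamma>\alpha$.

\medskip\noindent\textbf{Step 5:} \emph{A Hopf-type contradiction.} Let $a'\in(a,b]$ be the first radius larger than $a$ whose sphere is not in $O$. Choose $t_0<0$ with $w'(t_0)\not\equiv0$, and a point $x_0$ with $|x_0|=a'|t_0|^{1/\sigma}$. Then $w(x_0,t_0)=0$ by \eqref{seg}.

Let $B=B_r(z)$ be a small open ball that touches the sphere $\{|x|=|x_0|\}$ from inside at $x_0$. The radius $a'|t|^{1/\sigma}$ is larger at earlier times, so $B\times(t_0-\delta,t_0]\subset\Omega(0)$ for small $\delta$. On this cylinder $w'=0$. After reducing $\delta$, we therefore have there
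\[
(\pa_t+dA)w=-d'Aw'=d'C_{N,\alpha}\int\frac{w'(y,t)}{|x-y|^{N+\sigma}}\,dy\ge c>0 .
\]
By Getoor's formula, $\phi=\eps(t-t_0+\delta)(r^2-|x-z|^2)_+^\alpha$ satisfies $(\pa_t+dA)\phi\le c/2$ in the cylinder if $\eps$ is small. Also $w\ge0=\phi$ outside $B$ and at time $t_0-\delta$. The minimum principle, applied to space-time mollifications of the continuous function $w-\phi$, gives $w\ge\phi$. Hence
\[
w(x,t_0)\ge c\operatorname{dist}(x,\pa B)^\alpha\qquad\text{for }x\in B .
\]
Along the radius ending at $x_0$, this is incompatible with $w(x_0,t_0)=0$ and $w(\cdot,t_0)\in C^\gamma_{\rm loc}$, $\gamma>\alpha$. Therefore $T_*=\infty$.
\end{proof}

\section{Systems with unbounded solutions}\label{s6}

We relabel the species so that $d_1=d_+$ and $d_2=d_-$. Species that are not mentioned have zero reaction and zero data.

\subsection{Blow-up in finite time}

\begin{lemma}\label{block}
Let $0<\beta<\beta_*$. There are a radial $F\in C_c^\infty(\R^N)$ and non-negative mild solutions $w_\pm$ of
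\[
\pa_tw_\pm+d_\pm Aw_\pm=\pm g,\qquad g(x,t)=|t|^{-\beta-1}F(x/|t|^{1/\sigma}),\qquad-1\le t<0,
\]
such that $w_\pm(-1)\in L^1\cap L^\infty$, and $w_\pm(x,t)\ge|t|^{-\beta}$ whenever $x=0$ or $g(x,t)\ne0$.
\end{lemma}

\begin{proof}
By \eqref{dich}, take $U_\pm$ as in (b), supported in $B_R$, and put $F_\pm=L_{d_\pm}U_\pm$. Then $F_++F_-\le-\omega$ and $|F_\pm|\le C\omega$. Outside $B_R$ we have $F_\pm=d_\pm AU_\pm\le0$. Let $\eta\in C_c^\infty(B_{2R})$ be radial, with $0\le\eta\le1$ and $\eta=1$ on $B_R$. Put
\[
H_\pm=-\tfrac\eta2(F_++F_-)-(1-\eta)F_\pm\ge\tfrac12\eta\omega,\qquad F=\tfrac\eta2(F_+-F_-).
\]
Then $F_\pm+H_\pm=\pm F$. Hence the functions
\[
w_\pm(x,t)=|t|^{-\beta}U_\pm\big(x/|t|^{1/\sigma}\big)+\int_{-2}^t|s|^{-\beta-1}\Big(K_{d_\pm(t-s)}*H_\pm\big(\cdot/|s|^{1/\sigma}\big)\Big)(x)\,ds
\]
are non-negative, solve the equations, and lie in $L^1\cap L^\infty$ for each $t$. By scaling, the part of the integral over $(2t,t)$ is $|t|^{-\beta}$ times a fixed positive continuous function of $x/|t|^{1/\sigma}$. Thus $w_\pm\ge c|t|^{-\beta}$ for $|x|\le2R|t|^{1/\sigma}$. Divide $w_\pm$ and $F$ by $c$.
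\end{proof}

Let $\chi$ be smooth, with $0\le\chi\le1$, $\chi=0$ on $(-\infty,1/2]$ and $\chi=1$ on $[1,\infty)$. Define
\[
h(x,t,a,b)=g(x,t)\,\chi(|t|^\beta a)\,\chi(|t|^\beta b)\quad\text{for }t<0,\qquad h=0\quad\text{for }t\ge0 .
\]
For bounded $a$, this function vanishes near $t=0$, so it is smooth. It vanishes when $ab=0$. Where it is nonzero we have $|t|^{-\beta}\le2a$, so $|h|\le C|a|^{1+1/\beta}$. Finally, $h(x,t,w_+,w_-)=g(x,t)$.

\begin{proof}[\textbf{Proof of Theorem \ref{thm1}(ii)}]
Take $\beta=1/(\rho-1)<\beta_*$ and $f_1=-f_2=h(x,t-1,u_1,u_2)$. All the hypotheses hold. The pair $(w_+,w_-)(x,t-1)$ is a solution, and it blows up at $t=1$.

For $m\ge4$ we remove the dependence on $(x,t)$ by using two inert species as coordinates. Smooth radial functions are smooth functions of $|x|^2$. So $h=\tilde h(|x|^2,t,a,b)$, where $\tilde h$ is smooth and has the same growth and vanishing properties. Likewise $K_1(x)=\mathsf k(|x|^2)$, with $\mathsf k'(0)=\Delta K_1(0)/(2N)<0$.

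For $j=3,4$, $s_j>0$ and small $|t|$, let $u_j(x,t)=K_{s_j+d_jt}(x)=J_j(|x|^2,t)$. Then
\[
\nabla\log J_j(0,0)=\Big(\frac{\mathsf k'(0)}{\mathsf k(0)}\,s_j^{-1/\alpha},\ -\frac{Nd_j}{\sigma s_j}\Big).
\]
Since $\alpha\neq1$, we can choose $s_3,s_4$ so that these two vectors are independent. Then $J=(J_3,J_4)$ is a diffeomorphism on an open neighbourhood $\mathcal U$ of some square $[-\xi_0,\xi_0]^2$.

Fix $\ell$ with $J_3(\xi_0,0)<\ell<J_3(0,0)$. Let $\zeta$ be a cut-off function supported in $J(\mathcal U)\cap\{u_3>\ell\}$ and equal to $1$ near $J(0,0)$. Set
\[
f_1=-f_2=\zeta(u_3,u_4)\,\tilde h\big(J^{-1}(u_3,u_4),u_1,u_2\big),\qquad f_3=f_4=0 .
\]
These functions are smooth and autonomous, and they satisfy the hypotheses.

Let $-\delta\le t<0$ with $\delta$ small, and evaluate $f_1$ at $(w_+,w_-,u_3,u_4)(x,t)$. If $|x|^2\ge\xi_0$, then $u_3<\ell$, and both $f_1$ and $g$ vanish. If $|x|^2<\xi_0$, then $f_1=\zeta g=g$, because the support of $g(\cdot,t)$ shrinks to the origin. So these four functions solve the system on $[-\delta,0)$ and blow up at $t=0$. A shift of time completes the proof.
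\end{proof}

\subsection{Unbounded global solutions}

\begin{proof}[\textbf{Proof of Theorem \ref{thm2}(ii)}]
Choose $\beta$ with $N/(\sigma q)<\beta<\beta_*$. For $L\ge4$, the functions $w^L_\pm(x,t)=L^{-\beta}w_\pm(L^{-1/\sigma}x,t/L)$ satisfy the equations and the lower bound of Lemma \ref{block} on $[-L,0)$, with the same $g$. Moreover,
\begin{equation}\label{data}
\|w_\pm^L(-L)\|_r\le CL^{N/(\sigma r)-\beta},\qquad1\le r\le\infty .
\end{equation}

For $s\in[-2,-1]$, follow $w^L_\pm$ up to time $s$ and continue without a source. Averaging over $s$ gives non-negative solutions $\overline w^L_\pm$ on $[-L,\infty)$. They have the same data and the sources $\pm\vartheta(t)g$, where $\vartheta(t)=\min\{1,(-1-t)_+\}$. They also satisfy $\overline w^L_\pm\ge\vartheta w^L_\pm$ for $t\le-1$.

Let $L_k=2^k$ and $b_k(t)=k\,\vartheta(t-L_k)$. Define
\[
(u_1,u_2)(x,t)=\sum_{k\ge2}k\,(\overline w_+^{L_k},\overline w_-^{L_k})(x,t-L_k),\qquad
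f_1=-f_2=\sum_{k\ge2}b_k(t)\,h\Big(x,t-L_k,\frac{u_1}{b_k(t)},\frac{u_2}{b_k(t)}\Big).
\]
The $k$-th term of $f_1$ is understood to be zero when $b_k(t)=0$, that is, for $t\ge L_k-1$.

For $t<L_k-1$, this term and its $x$-gradient are bounded by $Cb_k(t)(L_k-t)^{-\beta-1}$. Its Lipschitz constant in $u$ is at most $C/(L_k-t)$. The first bounds are summable locally uniformly in $t$, and
\[
\sup_{t\ge0}\sum_{L_k\ge t+1}\frac1{L_k-t}<\infty .
\]
So $f$ satisfies (F) and is globally Lipschitz in $u$. It vanishes when $u_1u_2=0$, which gives (P) and (G$_1$).

By \eqref{data}, the series for $u(0)$ converges in $L^q\cap L^\infty$. By Duhamel's formula, the series for $u$ converges uniformly on bounded time intervals. Wherever $b_k(t)g(x,t-L_k)\ne0$, we have $u_1,u_2\ge b_k(t)(L_k-t)^{-\beta}$, so the cut-offs in the $k$-th term equal $1$. Hence $u$ solves \eqref{sys}. Finally,
\[
u_1(0,L_k-2)\ge2^{-\beta}k\to\infty .\qedhere
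\]
\end{proof}

\appendix
\section{Appendix}

\begin{proof}[Proof of Lemma \ref{interior}]
By scaling, assume $P=0$ and $r=1$. Let $\eta\in C_c^\infty(B_1)$ equal $1$ near $\{|y|^\sigma\le1/2\}$, and let $(x,t)\in Q_{1/2}(0)$. Testing the equation with $\eta(y)K_{d(t-s)}(x-y)$ gives
\begin{align*}
w(x,t)={}&\big(K_{d(t+1)}*(\eta w(-1))\big)(x)+\int_{-1}^t\big(K_{d(t-s)}*(\eta g(s))\big)(x)\,ds\\
&+d\int_{-1}^t\!\int R_{d(t-s)}(x,y)\,w(y,s)\,dy\,ds,
\end{align*}
where
\[
R_s(x,\cdot)=A\big((1-\eta)K_s(x-\cdot)\big)-(1-\eta)\,AK_s(x-\cdot).
\]
On the support of $1-\eta$ we have $|x-y|\ge c$. So \eqref{kernel}, \eqref{comp} and \eqref{Aphi} give $|R_s|+|\nabla_xR_s|\le C\omega(y)$, uniformly for $0<s\le d_+$. Since $\omega\asymp K_1$, the first and third terms are bounded by $C\Lambda$, together with their $x$-gradients. The second term is bounded by $C\Lambda$ in $C^\gamma$, because $\|K_s*\phi\|_{C^\gamma}\le Cs^{-\gamma/\sigma}\|\phi\|_\infty$ for $s\le d_+$ and $\gamma<\sigma$.

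For small $\eps$, it follows that $|w-\varrho_\eps*w|\le C\Lambda\eps^\gamma$ on $Q_{1/4}(0)$. The equation and \eqref{Aphi} give $|\pa_t(\varrho_\eps*w)|\le C_\eps\Lambda$ there. Together these bounds yield the modulus of continuity in $t$.
\end{proof}

\end{document}
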